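\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\term}{\textbf}
\newcommand{\runin}[1]{\medskip\noindent\textbf{#1}}
\renewcommand{\bar}{\overline}
\def\N{\mathbb{N}}
\def\Z{\mathbb{Z}}
\def\F{\mathbb{F}}
\def\PA{\mathsf{PA}}
\def\cP{\mathcal{P}}
\def\cQ{\mathcal{Q}}
\DeclareMathOperator{\dom}{dom}

\begin{document}
\title{A version of Tennenbaum's theorem that survives bi-interpretation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
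We construct a consistent c.e.\ theory such that every model of every theory bi-interpretable with it computes a completion of Peano arithmetic. This answers a question of Lutz and Walsh and strengthens their theorem on definitional equivalence. Any such theory must have an infinite signature, but once the dimension of the interpretations is bounded, a single axiom suffices. The main tool is the Graham--Rothschild theorem.
\end{abstract}
\maketitle

\section{Introduction}

By Tennenbaum's theorem~\cite{Ten59}, a computable model of $\PA$ must be standard. So $\PA+\lnot\mathsf{Con}(\PA)$, although consistent and c.e., has no computable model. Pakhomov~\cite{Pak22} discovered that this is an artifact of the signature: each consistent c.e.\ extension of $\PA$ is definitionally equivalent to a theory which does have a computable model. Maia~\cite{Mai26} has since obtained computable nonstandard models, in suitable signatures, of $\PA$ together with all true $\Pi_n$ sentences. Pakhomov asked whether a change of signature can rescue every consistent c.e.\ theory, and Lutz and Walsh~\cite{LW23} showed that it cannot.

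\begin{theorem}[Lutz--Walsh]\label{thm:lw}
Some consistent c.e.\ theory is not definitionally equivalent to any theory with a computable model.
\end{theorem}

A definitional equivalence leaves the underlying set of a model alone, whereas a bi-interpretation may replace it with a set of equivalence classes of tuples. The proof of Theorem~\ref{thm:lw} rests on mutual algebraicity, which can be lost on passing to pairs. Lutz and Walsh therefore left the following open~\cite[Question 2]{LW23}.

\begin{question}[Lutz--Walsh]\label{q:lw}
Does Theorem~\ref{thm:lw} hold with bi-interpretability in place of definitional equivalence?
\end{question}

We show that it does, and that the models can be made as hard to compute as possible.

\begin{theorem}\label{thm:main}
For every nonempty $\Pi^0_1$ class $\cP\subseteq 2^\omega$ there is a consistent c.e.\ theory $T$ such that every model of every theory bi-interpretable with $T$ computes a member of $\cP$, and every member of $\cP$ computes a model of $T$.

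In particular, there is a consistent c.e.\ theory such that all models of all theories bi-interpretable with it have PA degree, and so are not computable.
\end{theorem}

Recall that a set has \term{PA degree} if it computes a completion of $\PA$. Such a set computes a model of every consistent c.e.\ theory, so the bound in Theorem~\ref{thm:main} is optimal. Maia~\cite{Mai26} asked how close to computable the models in Theorem~\ref{thm:lw} can be. We do not settle this for the particular theories of~\cite{LW23}, but for our theories the answer is exact.

The theory $T$ has an infinite signature. The next two theorems describe what happens in finite signatures. The first improves Theorem~\ref{thm:lw} even when $d=1$.

\begin{theorem}\label{thm:finax}
For every $d\geq1$ there is a consistent, finitely axiomatizable theory such that all models of all theories bi-interpretable with it in dimension $d$ have PA degree. In particular, this holds for all theories definitionally equivalent to it.
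\end{theorem}

\begin{theorem}\label{thm:escape}
Every consistent c.e.\ theory in a finite signature is bi-interpretable with a theory that has a computable model.
\end{theorem}

Theorem~\ref{thm:escape} is an application of Marker's extensions~\cite{Mar89} in the effective form due to Goncharov and Khoussainov~\cite{GK04}, and we claim no novelty for its method. It does explain what Theorem~\ref{thm:main} has to overcome. A relation can be hidden from an algorithm by turning its tuples into new elements. However, an interpretation has a fixed dimension, so it cannot do this for relations of every arity.

Our theory exploits this limitation. It codes a member of $\cP$ by the primes at which an abelian group $G$ has torsion, and for each $n$ it has a relation that looks like $u_1+\dots+u_n=0$ on $n$ torsors of $G$. In any bi-interpretable structure, the equation for a large $n$ must leave a trace in the atomic diagram. If $G$ has $p$-torsion, this trace includes a certain finite pattern. If $G$ has none, a Ramsey argument shows that the pattern appears nowhere. Searching for patterns then enumerates the torsion primes.

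The plan of controlling all signatures at once through model-theoretic tameness comes from~\cite{LW23}, although our kind of tameness is that of modules. The torsor relation generalizes the gadget of Cai, F\"urer and Immerman~\cite{CFI92}. The Ramsey argument is in the spirit of the multiparty communication lower bounds of Chandra, Furst and Lipton~\cite{CFL83}. The use of tilings to obtain a sentence without computable models goes back to Hanf~\cite{Han74}.

\section{Preliminaries on bi-interpretability and linear structures}

Theories are first-order and one-sorted; finitely many sorts can be merged into one as usual. ``Definable'' means definable without parameters. The \term{basic relations} of a structure are its relations together with the graphs of its functions and constants. When we ask what an infinite model computes, its domain is $\N$ and the oracle is its atomic diagram. Finite structures in finite signatures count as computable. Our lower bounds consult only finitely many basic relations, so they need no effectiveness assumption on the other theory or on the translations.

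\subsection{Bi-interpretability}

We use the standard notion~\cite{AZ86}. A \term{$d$-dimensional interpretation} of $N$ in $M$ is a surjection $\pi$ from a definable subset of $M^d$ onto $N$ under which the preimage of every definable relation, including equality, is definable. Repeating coordinates raises the dimension at no cost.

\begin{definition}
Theories $T$ and $T'$ are \term{bi-interpretable} if there are fixed formulas which
\begin{enumerate}
\item interpret a model $J(M)$ of $T'$ in each model $M$ of $T$, and a model $J'(N)$ of $T$ in each model $N$ of $T'$, and
\item define in $M$ an isomorphism $J'(J(M))\to M$, and in $N$ an isomorphism $J(J'(N))\to N$.
\end{enumerate}
They are bi-interpretable \term{in dimension $d$} if both interpretations can be taken $d$-dimensional.
\end{definition}

Definitionally equivalent theories are bi-interpretable in dimension $1$. We will need only the following consequence of the definition. Call $M$ a \term{$d$-retract} of $N$ if there are $d$-dimensional interpretations $\pi$ of $N$ in $M$ and $\rho$ of $M$ in $N$ such that
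\[
\Theta=\{(\bar a_1,\dots,\bar a_d,b) : \rho(\pi(\bar a_1),\dots,\pi(\bar a_d))=b\}\subseteq M^{d^2+1}
\]
is definable in $M$.

\begin{lemma}\label{lem:retract}
If $T$ and $T'$ are bi-interpretable in dimension $d$, then every model $N$ of $T'$ has a model of $T$ as a $d$-retract.
\end{lemma}

\begin{proof}
Put $M=J'(N)$ and identify $N$ with $J(M)$. Let $\pi$ be the quotient map onto $J(M)$. Let $\rho$ be the quotient map onto $J'(J(M))$ followed by the definable isomorphism onto $M$.
\end{proof}

\subsection{Linear structures}

Let $A$ be a set of primes. By an \term{$A$-module} we mean a module over $\Z[1/p:p\in A]$, that is, an abelian group on which multiplication by each $p\in A$ is bijective. A \term{bundle} on a set $M$ is a partition of $M$ into \term{fibers}, each equipped with the structure of an $A$-module. The \term{position} of a tuple from $M$ is the tuple of fibers containing its entries.

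\begin{definition}
A relation $L\subseteq M^k$, with $k\geq1$, is \term{linear} if
\begin{enumerate}
\item the members of $L$ with a given position, if there are any, form a coset of a submodule of the corresponding product of fibers, and
\item the positions of any two members of $L$ are either equal or different in every coordinate.
\end{enumerate}
A structure is \term{$A$-linear} if it carries a bundle for which each basic relation is a finite union of linear relations.
\end{definition}

The \term{support} $L^*$ of $L$ is the set of tuples having the same position as some member of $L$. A \term{linear formula} is a linear relation, not necessarily definable, applied to distinct variables. The following facts are immediate.
\begin{enumerate}[(a)]
\item Equality, unions of fibers, and supports of linear relations are linear. So is the restriction of a linear relation to any set of positions.
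\item The conjunction of two linear formulas which share a variable is linear.
\item Existentially quantifying one variable of a linear formula with at least two variables gives a linear formula.
\end{enumerate}

Every linear relation can be expressed by one equation in which the variables are separated.

\begin{lemma}\label{lem:additive}
If $L\subseteq M^k$ is linear, there are an abelian group $\Gamma$, with no element of order $p$ for any $p\in A$, and functions $f_1,\dots,f_k\colon M\to\Gamma$ such that
\[
L(a_1,\dots,a_k)\iff f_1(a_1)+\dots+f_k(a_k)=0.
\]
\end{lemma}

\begin{proof}
For each position $c$ occurring in $L$, let $P_c$ be the product of its fibers and let $\bar b^c+H_c\subseteq P_c$ be the corresponding coset. Put
\[
\Gamma=\Z\oplus\bigoplus_c\Big(P_c/H_c\oplus \Z^k/\langle(1,\dots,1)\rangle\Big).
\]
This is a direct sum of $A$-modules and torsion-free groups. If the fiber of $a$ is the $i$th entry of such a position $c$, then $c$ is unique. In this case let $f_i(a)$ be the element of the $c$-summand represented by the tuple with $a-b^c_i$ in place $i$ and zeros elsewhere, paired with the $i$th unit vector of $\Z^k$. Otherwise let $f_i(a)$ be $1$ in the first summand. Then $\sum_i f_i(a_i)=0$ exactly when all $k$ terms belong to the same $c$ and $\bar a-\bar b^c\in H_c$.
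\end{proof}

\subsection{Quantifier elimination for linear structures}

The next proposition adapts the Baur--Monk elimination theorem for modules~\cite{Bau76}. It uses Neumann's lemma~\cite{Neu54}: if finitely many cosets of subgroups cover a group, then those of finite index already cover it.

\begin{proposition}\label{prop:qe}
In an $A$-linear structure, every formula is equivalent to a Boolean combination of linear formulas.
\end{proposition}

\begin{proof}
It suffices to eliminate the quantifier from $\exists y\,(L_0\land\lnot L_1\land\dots\land\lnot L_t)$, where each $L_i$ is a linear formula containing $y$. One positive conjunct is enough by (b), and we may supply a trivial one if necessary.

For each $i\geq1$ such that $L_i$ has a variable other than $y$, split into cases according to whether $L_i^*$ holds. If it does, absorb it into $L_0$. If it does not, the conjunct $\lnot L_i$ is redundant. We are left with formulas of the form
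\[
\psi=\exists y\,\Big(L_0\land\bigwedge_{i\in I}\lnot L_i\land\bigwedge_{i\in I'}\lnot L_i^*\Big),
\]
where for $i\in I$ the variables of $L_i$ are among those of $L_0$, and for $i\in I'$ the formula $L_i$ has a variable other than $y$.

\runin{Case 1: $y$ is the only variable of $L_0$.}
Consider the fibers containing a solution of $L_0\land\bigwedge_{i\in I}\lnot L_i$. Once the other variables have values, each conjunct $\lnot L_i^*$ rules out at most one fiber. So if there are more than $|I'|$ of these fibers, $\psi$ is always true. Otherwise $\psi$ is the finite disjunction, over these fibers $F$, of $\bigwedge_{i\in I'}\lnot\exists y\,(y\in F\land L_i^*)$. This has the required form by (a)--(c).

\runin{Case 2: $L_0$ has further variables $\bar x$.}
When $L_0$ holds, $\bar x$ determines the fiber of $y$. Hence for $i\in I'$ we may replace $L_i^*$ by the linear formula $\exists y\,(L_0^*\land L_i^*)$ and move it outside the quantifier. So assume $I'$ is empty. Replacing $L_i$ by $L_0\land L_i$, assume also that each $L_i$ has variables $\bar x,y$ and implies $L_0$. For $B\subseteq I$, let $\theta_B(\bar x)$ be the linear formula $\exists y\,(L_0\land\bigwedge_{i\in B}L_i)$.

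If $\theta_\varnothing$ fails, so does $\psi$. Fix a position $c$ occurring in $\theta_\varnothing$, and let $\bar x$ range over the solutions of $\theta_\varnothing$ with that position. The set of $y$ satisfying $L_0$ is a coset of a group $H_0$. The set of $y$ satisfying $L_i$ is empty or a coset of a subgroup $H_i\leq H_0$. These groups depend only on $c$. The formula $\psi$ says that the latter sets do not cover the first coset.

By Neumann's lemma we may discard the $i$ for which $H_i$ has infinite index. Let $H$ be the intersection of $H_0$ with the remaining $H_i$. For a set $B$ of remaining indices, the intersection of the corresponding sets consists of $[H_0\cap\bigcap_{i\in B}H_i:H]$ cosets of $H$ if $\theta_B(\bar x)$ holds, and is empty otherwise. By inclusion--exclusion, the truth value of $\psi$ is therefore a Boolean function $\beta_c$ of the truth values of the $\theta_B$.

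There are only finitely many possible Boolean functions $\beta$. For each one, the restriction of $\theta_\varnothing$ to the positions with $\beta_c=\beta$ is linear. Taking a disjunction over $\beta$ finishes the proof.
\end{proof}

\section{The counterexample}\label{sec:example}

Let $p_0<p_1<\cdots$ be the primes, and for $z\in2^\omega$ put
\[
Z(z)=\{p_{2i+z(i)}:i\in\N\}.
\]
For an abelian group $G$, write $G[p]=\{g\in G:pg=0\}$.

\runin{Blocks.}
An \term{$n$-block} consists of disjoint sets $G,W_1,\dots,W_n$ and the following data.
\begin{enumerate}
\item An operation $+$ which makes $G$ an abelian group acting freely and transitively on each $W_j$.
\item A nonempty relation $S\subseteq W_1\times\dots\times W_n$ such that, for all $\bar w\in S$ and $\bar g\in G^n$,
\[
(g_1+w_1,\dots,g_n+w_n)\in S\iff g_1+\dots+g_n=0.
\]
\end{enumerate}
For $\bar g\in G^n$, the \term{twist} $\tau_{\bar g}$ is the permutation which adds $g_j$ to the elements of $W_j$ and fixes everything else. Its \term{sum} is $g_1+\dots+g_n$.

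\runin{The language.}
For each $n\geq1$ there are unary predicates $G_n,W_{n,1},\dots,W_{n,n}$, a ternary relation for the graph of an operation $+_n$, and an $n$-ary relation $S_n$.

\runin{The theory.}
Fix a computable binary tree $R$ whose set of paths is $\cP$. The axioms of $T$ say the following.
\begin{enumerate}
\item The unary predicates are pairwise disjoint, and the symbols with index $n$ describe an $n$-block.
\item For all $n$ and all primes $p$: if $G_1[p]=0$, then multiplication by $p$ is bijective on $G_n$.
\item For all $n$, $k$ and all primes $p$: if $G_1[p]\neq0$, then $G_n[p]$ has at least $k$ elements.
\item For each $k$, the sentence
\[
\bigvee_{\sigma\in R,\ |\sigma|=k}\ \bigwedge_{i<k}\big(G_1[p_{2i+\sigma(i)}]\neq0\ \land\ G_1[p_{2i+1-\sigma(i)}]=0\big).
\]
\end{enumerate}

\runin{Models of $T$.}
Given $z\in\cP$, let $G^z=\bigoplus_{p\in Z(z)}\F_p^{(\omega)}$, where $\F_p^{(\omega)}$ is the vector space of countably infinite dimension. Interpret every unary predicate as a separate copy of $G^z$, and $S_n$ as the relation $w_1+\dots+w_n=0$. This is a model of $T$ computable from $z$. It proves consistency and the second half of Theorem~\ref{thm:main}.

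To describe arbitrary models we need one more definition.

\begin{definition}
An $A$-linear structure $M$ \term{has an $n$-block with group $G$} if there is an $n$-block on subsets of $M$, with group $G$, such that
\begin{enumerate}[(B1)]
\item each $W_j$ is a fiber, whose group structure comes from $G$ by a choice of origin,
\item every twist with sum zero is an automorphism of $M$, and
\item some definable relation of $M$ is preserved by no twist with nonzero sum.
\end{enumerate}
\end{definition}

\begin{lemma}\label{lem:models}
Let $M$ be a model of $T$. There is $z\in\cP$ such that, if $A$ is the set of primes outside $Z(z)$, then $M$ is $A$-linear and has an $n$-block with group $G_n$ for every $n$. Moreover, $G_n[p]$ is infinite for all $p\in Z(z)$.
\end{lemma}

\begin{proof}
By axioms (4), $\{p:G_1[p]\neq0\}=Z(z)$ for some $z\in\cP$. By (2), each $G_n$ is an $A$-module, and (3) gives the last assertion. Take as fibers the $G_n$, the $W_{n,j}$ with arbitrary origins, and the singletons of all remaining elements. The unary predicates and the $S_n$ are linear, and the graph of $+_n$ is a union of $n+1$ linear relations. Twists of the $n$th block preserve every basic relation other than $S_n$, and they preserve $S_n$ exactly when their sum is zero.
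\end{proof}

\section{Proof of the main theorem}

Both Theorem~\ref{thm:main} and Theorem~\ref{thm:finax} will follow from one proposition.

\begin{proposition}\label{prop:detect}
Let $M$ be an $A$-linear structure which has an $n$-block with group $G$. Suppose that $M$ is a $d$-retract of a structure $N$ with domain $\N$, and that $n\geq d^2+2$. Then there is a set $E$ of primes, c.e.\ relative to finitely many basic relations of $N$, such that
\[
\{p:G[p]\text{ is infinite}\}\subseteq E\qquad\text{and}\qquad E\cap A=\varnothing.
\]
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $N$ be a model of a theory bi-interpretable with $T$. By Lemma~\ref{lem:retract}, some model $M$ of $T$ is a $d$-retract of $N$ for some $d$. Take $z$ and $A$ from Lemma~\ref{lem:models}, and apply Proposition~\ref{prop:detect} with $n=d^2+2$. This gives $E=Z(z)$. To compute $z(i)$ from $N$, wait for one of $p_{2i},p_{2i+1}$ to enter $E$. For the assertion about PA degrees, let $\cP$ be the class of completions of $\PA$.
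\end{proof}

For the rest of this section, fix $M$, $N$, $A$, $G$, $d$ and $n$ as in the proposition, and interpretations $\pi,\rho$ witnessing that $M$ is a $d$-retract. Note that $n>2d$. For each $x\in N$, choose $s(x)\in M^d$ with $\pi(s(x))=x$.

\subsection{Proof strategy}

We first show that twists act on $N$, and that finitely many basic relations of $N$ detect all twists with nonzero sum. We then define finite configurations in those relations, called certificates. Infinite $p$-torsion yields certificates for $p$ of every size. For $p\in A$, there is no certificate of a certain size that we can compute from $p$.

The last step must allow for certificates anywhere in $N$, since an algorithm has no way of knowing which elements of $N$ come from the block. This is where we use the fact that all of $M$ is linear.

\subsection{Twists act on $N$}

\begin{lemma}\label{lem:arity}
Every twist preserves every definable relation of $M$ of arity less than $n$.
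\end{lemma}

\begin{proof}
A tuple of length less than $n$ misses some $W_j$. By changing $g_j$, we obtain a twist with sum zero which agrees with $\tau_{\bar g}$ on this tuple. That twist is an automorphism.
\end{proof}

\begin{lemma}\label{lem:action}
The rule $\tau_{\bar g}\pi(\bar a)=\pi(\tau_{\bar g}\bar a)$ defines an action of $G^n$ on the set $N$, with the following properties.
\begin{enumerate}
\item Twists with sum zero act as automorphisms of $N$.
\item For each $x\in N$, the function $\bar g\mapsto\tau_{\bar g}x$ depends on at most $d$ of its $n$ arguments.
\item There is a finite set $\cQ$ of basic relations of $N$ such that each twist with nonzero sum fails to preserve some member of $\cQ$.
\end{enumerate}
\end{lemma}

\begin{proof}
The domain of $\pi$ and the preimage of equality have arities $d$ and $2d$, so the action is well defined by Lemma~\ref{lem:arity}. Part (1) holds because automorphisms of $M$ preserve the preimages of all basic relations. Part (2) holds because $s(x)$ meets at most $d$ of the sets $W_j$.

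For (3), the relation $\Theta$ has arity $d^2+1<n$, so every twist $\tau$ preserves it. Thus $\tau$ preserves $\dom\rho$, and $\rho(\tau\bar x)=\tau\rho(\bar x)$. Let $S$ be the relation given by (B3), and let $\cQ$ consist of the basic relations occurring in a definition of $\rho^{-1}(S)$ in $N$. If $\tau$ preserves each member of $\cQ$, then it preserves $\rho^{-1}(S)$. Since $\rho$ is onto, $\tau$ then preserves $S$, so its sum is zero.
\end{proof}

Using Proposition~\ref{prop:qe}, write $\pi^{-1}(Q)$, for each $Q\in\cQ$, as a Boolean combination of linear formulas. Let $r$ be the total number of linear formulas used.

\begin{definition}
Let $p$ be prime, $k\geq1$ and $V=\F_p^k$. A \term{$(p,k)$-certificate} consists of a relation $Q$, which is a member of $\cQ$ or the complement of one, and functions $h_1,\dots,h_m\colon V^n\to N$, where $m$ is the arity of $Q$. We require that each $h_i$ depend on at most $d$ of its $n$ arguments, and that for all $\bar u\in V^n$,
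\[
Q(h_1(\bar u),\dots,h_m(\bar u))\iff u_1+\dots+u_n=0.
\]
\end{definition}

A certificate is a finite object, and it can be checked using only the relations in $\cQ$.

\subsection{Torsion produces certificates}

\begin{lemma}\label{lem:complete}
If $G[p]$ is infinite, then there is a $(p,k)$-certificate for every $k$.
\end{lemma}

\begin{proof}
Write $t_u$ for the twist $\tau_{(u,0,\dots,0)}$. Let $L$ be one of our $r$ linear relations and let $\bar a$ be a tuple of the same arity. Twists do not change positions. So $\{u\in G:L(t_u\bar a)\}$ is empty or all of $G$ unless the position of $\bar a$ both occurs in $L$ and has $W_1$ as an entry. By the definition of linearity, there are only finitely many such positions. For each of them, the set is empty or a coset of a subgroup of $G$ depending only on $L$ and the position. Thus only finitely many subgroups arise in this way.

Choose an infinite subspace $U\leq G[p]$ such that each of these subgroups either contains $U$ or meets it trivially. To do so, start with $U=G[p]$ and treat the subgroups $H$ one at a time. Replace $U$ by $U\cap H$ if this is infinite, and by a complement of $U\cap H$ in $U$ otherwise. Each set $\{u\in U:L(t_u\bar a)\}$ is now empty, a singleton, or $U$. Consequently, for every $Q\in\cQ$ and every tuple $\bar x$ from $N$, the set
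\[
Y=\{u\in U:Q(t_u\bar x)\}
\]
is finite or cofinite in $U$.

Apply Lemma~\ref{lem:action}(3) to $t_g$ for some nonzero $g\in U$. We obtain $Q$ and $\bar x$ for which $Y$ is neither empty nor $U$. After possibly complementing $Q$, and replacing $\bar x$ by some $t_u\bar x$, we may assume that $Y$ is finite and contains $0$. Choose a $k$-dimensional subspace $V\leq U$ meeting the span of $Y$ trivially, and identify it with $\F_p^k$.

For $\bar u\in V^n$ put $h_i(\bar u)=\tau_{\bar u}x_i$. This depends on at most $d$ arguments by Lemma~\ref{lem:action}(2). The twist $\tau_{\bar u}$ is $t_{u_1+\dots+u_n}$ followed by a twist with sum zero, which is an automorphism of $N$. Hence $Q(\tau_{\bar u}\bar x)$ holds if and only if $u_1+\dots+u_n\in Y\cap V=\{0\}$.
\end{proof}

\subsection{Certificates require torsion}

Say that a function of several arguments, with values in an abelian group, has \term{degree at most $d$} if it is a finite sum of functions each depending on at most $d$ of the arguments. For a prime $p$, let
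\[
K=\{b\in\F_p^n:b_1+\dots+b_n=0\},
\]
and let $e_1,\dots,e_n$ be the standard basis of $\F_p^n$. The next lemma is the only place where the absence of torsion is used. Its proof is the familiar Hoeffding decomposition with denominators cleared.

\begin{lemma}\label{lem:hyperplane}
Let $\Gamma$ be an abelian group with no element of order $p$. If $F\colon\F_p^n\to\Gamma$ has degree at most $d$ and vanishes on $K$, then $F=0$.
\end{lemma}

\begin{proof}
Let $\Sigma_j$ be the operator which sums a function over its $j$th argument, and put $\Delta_j=p-\Sigma_j$. These operators commute, so
\[
p^nF=\sum_{B\subseteq\{1,\dots,n\}}\ \prod_{j\in B}\Delta_j\prod_{j\notin B}\Sigma_j\,F.
\]
Since $\Delta_j$ annihilates functions which do not depend on argument $j$, the terms with $|B|>d$ vanish.

Suppose $|B|\leq d$, and let $\Lambda\subseteq\F_p^n$ be obtained by fixing the coordinates in $B$. Let $f$ be a summand of $F$ depending on at most $d$ arguments. As $n>2d$, there is $j\notin B$ on which $f$ does not depend. Each line in $\Lambda$ in direction $e_j$ meets $K$ exactly once, so $\sum_\Lambda f=p\sum_{\Lambda\cap K}f$. Adding over the summands gives $\sum_\Lambda F=p\sum_{\Lambda\cap K}F=0$. Thus $\prod_{j\notin B}\Sigma_jF=0$.

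We conclude that $p^nF=0$, and hence $F=0$.
\end{proof}

An \term{$\ell$-parameter word} over an alphabet $C$ is a word over $C\cup\{\lambda_1,\dots,\lambda_\ell\}$ in which every $\lambda_i$ occurs, with first occurrences in order. If $w$ is such a word and $v$ is a sequence of length $\ell$, then $w(v)$ is the result of replacing each $\lambda_i$ by $v_i$.

\begin{theorem}[Graham--Rothschild~\cite{GR71}]\label{thm:gr}
For every finite alphabet $C$ and all $\ell,q\geq1$ there is $k$ with the following property. For any $q$-coloring of the $1$-parameter words of length $k$ over $C$, there is an $\ell$-parameter word $w$ of length $k$ such that all words $w(v)$, for $v$ a $1$-parameter word of length $\ell$, have the same color.
\end{theorem}

Let $k(p)$ be the least such $k$ for $C=K$, $\ell=d+2$ and $q=4^r$. It can be computed from $p$ by exhaustive search.

\begin{lemma}\label{lem:sound}
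If $p\in A$, then there is no $(p,k(p))$-certificate.
\end{lemma}

\begin{proof}
Suppose $Q,h_1,\dots,h_m$ is one, and put $k=k(p)$ and $V=\F_p^k$. Number the linear formulas used to express $\pi^{-1}(Q)$; there are at most $r$ of them. By Lemma~\ref{lem:additive}, the $t$th formula holds at $(s(h_1(\bar u)),\dots,s(h_m(\bar u)))$ if and only if $F_t(\bar u)=0$, where $F_t$ takes values in a group with no element of order $p$. Each summand of $F_t$ is a function of a single $h_i(\bar u)$, so $F_t$ has degree at most $d$. Put
\[
c(\bar u)=\{t:F_t(\bar u)=0\}.
\]
By the definition of a certificate, $c(\bar u)$ determines whether $u_1+\dots+u_n=0$.

View $\bar u\in V^n$ as an $n\times k$ matrix with rows $u_1,\dots,u_n$. Reading its columns, we can also view it as a word of length $k$ over $\F_p^n$. The rows sum to zero exactly when all columns lie in $K$.

Color each $1$-parameter word $v$ of length $k$ over $K$ by the pair $(c(v(0)),c(v(e_1)))$. Theorem~\ref{thm:gr} gives a homogeneous $(d+2)$-parameter word $w$, of color $(\chi_0,\chi_1)$ say. For $b^1,\dots,b^{d+1}\in\F_p^n$, define
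\[
\Phi(b^1,\dots,b^{d+1})=w(b^1,\dots,b^{d+1},0)\in V^n.
\]
This map has three properties.
\begin{enumerate}[(i)]
\item Row $j$ of its value depends only on the $j$th entries of $b^1,\dots,b^{d+1}$.
\item If every $b^i$ is in $K$, then $c(\Phi(b^1,\dots,b^{d+1}))=\chi_0$. To see this, replace the final $0$ by the parameter.
\item If every $b^i$ is in $K\cup\{e_1\}$ and at least one equals $e_1$, then $c(\Phi(b^1,\dots,b^{d+1}))=\chi_1$. To see this, replace each $b^i$ equal to $e_1$ by the parameter.
\end{enumerate}
We will show that $\chi_0=\chi_1$. This is a contradiction, because the rows of $\Phi(0,\dots,0)$ sum to zero and those of $\Phi(e_1,0,\dots,0)$ do not.

\runin{Proof that $\chi_0\subseteq\chi_1$.}
Let $t\in\chi_0$. The function $b\mapsto F_t(\Phi(b,0,\dots,0))$ on $\F_p^n$ has degree at most $d$ by (i), and it vanishes on $K$ by (ii). By Lemma~\ref{lem:hyperplane} it vanishes at $e_1$. So $t\in\chi_1$ by (iii).

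\runin{Proof that $\chi_1\subseteq\chi_0$.}
Let $t\in\chi_1$. For $\epsilon\in\{0,1\}^{d+1}$ and $i\leq d+1$, put
\[
b^i(\epsilon)=e_1-(1-\epsilon_i)e_i.
\]
This lies in $K$ if $\epsilon_i=0$ and equals $e_1$ if $\epsilon_i=1$. Let $F(\epsilon)=F_t(\Phi(b^1(\epsilon),\dots,b^{d+1}(\epsilon)))$. Row $j$ of the matrix depends only on $\epsilon_j$ when $j\leq d+1$, and is constant otherwise. So $F$ has degree at most $d$ in its $d+1$ arguments. Each of its summands ignores some argument, and therefore
\[
\sum_\epsilon(-1)^{\epsilon_1+\dots+\epsilon_{d+1}}F(\epsilon)=0.
\]
By (iii), all terms with $\epsilon\neq0$ vanish. Hence $F(0)=0$, and $t\in\chi_0$ by (ii).
\end{proof}

\subsection{The enumeration algorithm}

\begin{proof}[Proof of Proposition~\ref{prop:detect}]
Search in parallel, for all primes $p$, for a $(p,k(p))$-certificate. Put $p$ into $E$ when one is found. Apart from an oracle for the relations in $\cQ$, this needs only the numbers $d$, $n$ and $r$. Lemmas~\ref{lem:complete} and~\ref{lem:sound} give the two required properties of $E$.
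\end{proof}

\begin{remark}
Theorem~\ref{thm:main} remains true if a bi-interpretation between $N$ and a model $M$ of $T$ may use finitely many parameters. Name the parameters by constants. Since singletons are linear, $M$ remains $A$-linear, and we can use any sufficiently large block that contains no parameter.
\end{remark}

\section{Finite signatures}

\subsection{A single axiom for each dimension}

Proposition~\ref{prop:detect} needs only one block. To prove Theorem~\ref{thm:finax}, we must control the torsion of its group with finitely many axioms while keeping every model linear. We do this by placing a block over each point of a tiling.

A \term{subshift} is a closed, translation-invariant set of colorings of $\Z^m$ by a finite alphabet. It is \term{effectively closed} if it is defined by forbidding a c.e.\ set of finite patterns, and \term{of finite type} if finitely many patterns suffice. We use the following case of Hochman's simulation theorem~\cite{Hoc09}; see~\cite{AS13} for this formulation.

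\begin{theorem}[Hochman]\label{thm:hochman}
For every effectively closed subshift $X\subseteq C^{\Z^2}$ there are a subshift of finite type $Y\subseteq D^{\Z^4}$ and a map $\operatorname{lab}\colon D\to C$ such that $X$ is the set of colorings $(i,j)\mapsto\operatorname{lab}(y(i,j,0,0))$ with $y\in Y$.
\end{theorem}

\runin{The tiling.}
Let $\cP_0$ be the nonempty $\Pi^0_1$ class of $z\in2^\omega$ such that $z(i)\neq\varphi_i(i)$ whenever the $i$th partial computable function $\varphi_i$ halts on $i$. Every member of $\cP_0$ has PA degree (see~\cite[Chapter 2]{DH10}). Put $\ell_z(p)=1$ if $p\in Z(z)$, and $\ell_z(p)=0$ otherwise.

Call the symbols $0$ and $1$ \term{marks}. Let $X\subseteq\{*,0,1\}^{\Z^2}$ consist of the colorings for which there is a \term{witness} $z\in\cP_0$ satisfying the following conditions.
\begin{enumerate}[(X1)]
\item The distance between two successive marks in a row is a prime $p$, and the second mark is $\ell_z(p)$.
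\item For each $e$, among any $2^{e+1}$ consecutive rows there is one whose marks occupy exactly a coset of $p_e\Z$.
\end{enumerate}
These are $\Pi^0_1$ conditions on the coloring and $z$ together, so by compactness $X$ is an effectively closed subshift. It is nonempty. Indeed, given $z\in\cP_0$, put $\ell_z(p_e)$ at the multiples of $p_e$ in every row whose index is an odd multiple of $2^e$, and put $*$ everywhere else. Fix $Y$, $D$ and $\operatorname{lab}$ as in Theorem~\ref{thm:hochman}.

\runin{The theory.}
Let $T_n$ be the theory, in a finite relational signature, which says the following.
\begin{enumerate}
\item A nonempty set $B$ carries four commuting permutations $\sigma_1,\dots,\sigma_4$ and a $D$-coloring in which no forbidden pattern of $Y$ occurs. The \term{label} of $x\in B$ is the image of its color under $\operatorname{lab}$.
\item The elements outside $B$ are partitioned into $n$-blocks $G_x,W_{x,1},\dots,W_{x,n}$, one for each $x\in B$. The signature has a relation linking $x$ to the elements of its block, and symbols for the unions over $x$ of $G_x$, of each $W_{x,j}$, of $+$ and of $S$.
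\item Three further relations are the unions over $x$ of the graphs of group isomorphisms
\[
t_1\colon G_x\to G_{\sigma_1x},\qquad t_2\colon G_x\to G_{\sigma_2x},\qquad G_x\times G_x\to G_x.
\]
\item A last relation is the union of the graphs of endomorphisms $f_x$ of $G_x$. If $x$ has label $*$, then $f_{\sigma_1x}=t_1(f_x+\mathrm{id})t_1^{-1}$. Otherwise $f_{\sigma_1x}=\mathrm{id}$.
\item If $x$ has label $0$, then $f_x$ is bijective. If $x$ has label $1$, then $f_x$ is not injective.
\end{enumerate}
This takes finitely many axioms. The endomorphism $f_x$ acts as a counter which restarts after each mark.

\begin{proof}[Proof of Theorem~\ref{thm:finax}]
Let $n=d^2+2$. We first check that $T_n$ is consistent. Take $B=\Z^4$, colored by a member of $Y$. The labels on each plane parallel to the first two axes form a member of $X$. Choose a witness $z$ for each plane, and let every $G_x$ on that plane be a copy of the group $G^z$ from Section~\ref{sec:example}. Take $t_1,t_2$ to be the identity maps between copies, and note that $G^z\cong G^z\times G^z$.

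Let $f_x$ be multiplication by an integer $m(x)$, defined as follows. If there is a mark strictly to the left of $x$ in its row, $m(x)$ is the distance to the nearest one. On the remaining initial segment of the row, if any, let $m$ increase by one at each step. If this segment ends in a mark, normalize $m$ there to be $1$ for the mark $0$, and $0$ for the mark $1$. Then axiom (4) holds by construction, and (5) follows from (X1).

Now let $M$ be any model of $T_n$, and let $x\in B$. The labels of the points $\sigma_1^i\sigma_2^jx$ form a member of $X$, with some witness $z$. By (X1), (X2) and axiom (4), for each prime $p$ one of these points $x'$ has label $\ell_z(p)$ and has $f_{x'}$ equal to multiplication by $p$. By (3), $G_{x'}\cong G_x$. So by (5), every prime outside $Z(z)$ acts bijectively on $G_x$, and $G_x[p]\neq0$ for $p\in Z(z)$. In the latter case $G_x[p]$ is infinite, since it is isomorphic to its own square.

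The witness may vary with $x$, but the set
\[
A=\{p_{2i+\epsilon}:\epsilon\in\{0,1\}\text{ and }\varphi_i(i)=\epsilon\}
\]
is disjoint from $Z(z)$ for every $z\in\cP_0$. Thus every $G_x$ is an $A$-module. Take as fibers the $G_x$, the $W_{x,j}$ and the singletons of points of $B$. Graphs of homomorphisms between $A$-modules are submodules, and the $\sigma_i$ are injective. It follows that each basic relation is a finite union of linear relations, so $M$ is $A$-linear. Each of its blocks satisfies (B1)--(B3).

Finally, let $N$ be a model of a theory bi-interpretable with $T_n$ in dimension $d$. Apply Lemma~\ref{lem:retract}, and then Proposition~\ref{prop:detect} with any one block. We obtain an $N$-c.e.\ set $E$ which is disjoint from $A$ and contains at least one of $p_{2i},p_{2i+1}$ for every $i$. On input $i$, wait for some $p_{2i+\epsilon}$ with $\epsilon\in\{0,1\}$ to enter $E$, and output $\epsilon$. This computes a member of $\cP_0$.
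\end{proof}

\subsection{No finite signature works in all dimensions}

The construction below is a variant of the one in~\cite{GK04}. We give the details in order to verify that it is a bi-interpretation of theories.

\begin{proof}[Proof of Theorem~\ref{thm:escape}]
Let $U$ be a consistent c.e.\ theory in a finite signature. If $U$ has a finite model there is nothing to prove, so assume it has none. We may assume that its signature consists of relations $R_0,\dots,R_k$ of positive arity, where $R_0$ is unary and holds of everything.

\runin{The bi-interpretation.}
Let $M$ be a model of $U$. A \term{fact} is a pair $(i,\bar a)$ with $\bar a\in R_i$. Consider quadruples $(f,i,j,a)$, where $f$ is a fact, $j$ is an argument place of $R_i$, and $a\in M$. Call such a quadruple a \term{mismatch} unless $f$ has the form $(i,\bar a)$ with $a_j=a$.

The universe of $M^+$ is the disjoint union of $M$, the facts and the mismatches. It has unary predicates for these three parts, and relations $C_{i,j}(x,f,a)$ saying that $x$ is the mismatch $(f,i,j,a)$. The structure $M^+$ is uniformly interpretable in $M$, since in an infinite structure finite disjoint unions can be coded by equality patterns. Conversely, we recover $M$ from $M^+$ by
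\[
R_i(\bar a)\iff\exists f\,\Big(f\text{ is a fact}\land\bigwedge_j\lnot\exists x\,C_{i,j}(x,f,a_j)\Big).
\]
In $M^+$, each fact and each mismatch definably determines its coordinates. So both composite interpretations are uniformly definably isomorphic to the identity. Hence $U$ is bi-interpretable with the set $U^+$ of sentences true in all the structures $M^+$.

\runin{The computable model.}
The Henkin construction gives a $0'$-computable model $M$ of $U$ with domain $\N$. Fix computable approximations $R_{i,s}$ to its relations, with $R_{0,s}=\N$. We create \term{tokens} to serve as names for facts, and assign them to pairs $(i,\bar a)$. At stage $s$, do the following.
\begin{enumerate}
\item Reassign each token currently assigned to a pair $(i,\bar a)$ with $\bar a\notin R_{i,s}$. Its new pair is $(0,b)$, where $b$ is greater than $s$ and than every number used so far.
\item Create a token for each $(i,\bar a)$ which has entries at most $s$, satisfies $\bar a\in R_{i,s}$, and currently has no token.
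\item For every token $f$, enumerate each $(f,i,j,a)$ with $a\leq s$ which is a mismatch according to the current assignment of $f$.
\end{enumerate}
Each token is reassigned at most once, and no two tokens ever share a pair. Since the approximations converge, the final assignment is a bijection from tokens to facts.

Every mismatch for the final assignment is eventually enumerated, and we claim that nothing else is. This is clear for a token that is never reassigned. If $f$ is reassigned to $(0,b)$ at stage $s$, its only non-mismatch is $(f,0,1,b)$. This was not enumerated earlier, because $b>s$, and it is not enumerated later.

So the mismatches form an infinite c.e.\ set. Naming them by a computable enumeration without repetitions gives a computable copy of $M^+$.
\end{proof}

If infinitely many sorts were allowed, we could apply this construction separately to each symbol of the theory $T$ of Section~\ref{sec:example}. The usual requirement that a structure be interpreted in one fixed finite power is thus essential to Theorem~\ref{thm:main}.

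\section{Questions}

\subsection{Bounded arity}

Theorem~\ref{thm:escape} shows that a positive answer to Question~\ref{q:lw} needs infinitely many symbols. Our proof also needs their arities to be unbounded.

\begin{question}
Can Theorem~\ref{thm:main} be witnessed in an infinite signature of bounded arity?
\end{question}

\subsection{Other $\Pi^0_1$ classes}

Different parts of a model of $T_n$ may have different witnesses. This is harmless for $\cP_0$, whose members can be chosen one bit at a time, but it is an obstacle for a general $\Pi^0_1$ class.

\begin{question}
Given $d$ and a nonempty $\Pi^0_1$ class $\cP\subseteq2^\omega$, is there a finitely axiomatizable theory which satisfies both conclusions of Theorem~\ref{thm:main} for bi-interpretations in dimension $d$?
\end{question}

\end{document}
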